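\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\AA{{\mathbb A}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Flexible desingularization of morphisms]{Flexible desingularization of morphisms to spherical varieties}
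\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a spherical variety that is either projective, or affine with a fixed point.
We prove that every morphism from a smooth affine variety to~$X$ factors through a smooth flexible affine variety, however the morphism meets the singular locus of~$X$.
This follows from a purity theorem valid for all quasi-projective varieties: a point over a regular semilocal domain is a specialization of a polynomial solution of the defining equations as soon as this holds over the field of fractions.
We deduce that formal deformations of morphisms to~$X$ can be approximated by polynomial ones and obtain an Oka principle for the singular target~$X$.
We also show that an affine spherical variety satisfies Artin approximation with polynomials in place of algebraic power series if and only if all its invertible functions are constant.
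\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Let $\KK$ be an algebraically closed field of characteristic zero and let $\GG_a$ be its additive group.
An affine variety is called \textit{flexible} if the velocity vectors of $\GG_a$-actions span the tangent space at each of its smooth points.
Besides making the automorphism group infinitely transitive~\cite{AFKKZ}, flexibility provides many maps into the variety.
If $Z$ is smooth and flexible, then every infinitesimal deformation of a morphism from an affine variety to~$Z$ extends to a polynomial family, and over~$\CC$ holomorphic maps to~$Z$ obey Gromov's Oka principle~\cite{Gr}.

Let $G$ be a connected reductive group with a Borel subgroup~$B$.
A normal $G$-variety is \textit{spherical} if it has an open $B$-orbit.
Arzhantsev and Avdeev~\cite{AA} began a systematic study of $B$-root subgroups on affine spherical varieties, that is, of $\GG_a$-actions normalized by~$B$.
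They conjectured that such actions move every $G$-stable prime divisor and pointed to transitivity on the smooth locus as an open problem.
Both questions are now settled: an affine spherical variety with only constant invertible functions is flexible; see Shafarevich~\cite{Sh} and Avdeev and Zhgoon~\cite{AZ}.

These results stop at the singular locus.
Automorphisms preserve it, so a morphism $W \to X$ deformed by means of $\GG_a$-actions on~$X$ keeps the same preimage of the singular locus.
A resolution of singularities does not help either, because a morphism need not lift to it once $\dim W \ge 2$.
For toric varieties the difficulty is removed by unique factorization.
For instance, every solution of $x_1x_2 = x_3x_4$ in a regular local ring has the form $(ab,cd,ac,bd)$, and so comes from a polynomial solution.
Factoriality is also the basis of the extension theorem of L\"ark\"ang and L\'arusson~\cite{LL} for holomorphic maps to toric varieties.
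This tool does not apply to the equations of Grassmann cones, determinantal varieties, or varieties of complexes, all of which are spherical.

In this paper we carry the consequences of flexibility across the singular locus.
Suppose that $X$ is a quasi-projective spherical variety whose closed $G$-orbits are complete; for example, $X$ is projective, or affine with a fixed point.
We prove that every morphism from a smooth affine variety to~$X$ factors through a smooth flexible affine variety, and that every point of~$X$ over a regular semilocal domain comes from a morphism $\AA^d \to X$ (see Theorem~\ref{thm_spherical}).

Sphericity is needed only to understand points over fields.
Our main result, Theorem~\ref{thm_main}, concerns an arbitrary quasi-projective variety~$X$, with no assumption on its singularities.
It says that a point of~$X$ over a regular domain factors through a smooth flexible affine variety whenever it generically factors through a morphism $\AA^d \to X$.
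Popescu's theorem~\cite{Po} factors any such point through some smooth variety, but gives no control over the geometry of that variety.

We give three applications.
First, for a spherical variety~$X$ as above, every formal deformation of a morphism from a smooth affine variety to~$X$ agrees to any given order with a polynomial one (Theorem~\ref{thm_deformations}).
Second, we determine the affine spherical varieties for which the algebraic power series in Artin's approximation theorem~\cite{Ar} can be replaced by polynomials (Theorem~\ref{thm_Artin}).
Third, we obtain an Oka principle with approximation for singular spherical targets (Theorem~\ref{thm_Oka}).
For affine spherical varieties without a fixed point we prove only the second of these results, and the factorization itself remains open (Problem~\ref{prob_open}).

The closest earlier results deal with smooth targets.
Gromov's ellipticity, a weakening of flexibility, was established in its local form by L\'arusson and Truong~\cite{LT} for smooth blow-ups of affine spaces.
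Arzhantsev, Kaliman, and Zaidenberg~\cite{AKZ} proved it for complete uniformly rational varieties.
Banecki~\cite{Ba} proved it for all smooth projective rational varieties, by extending maps locally from a smooth subvariety to the ambient affine space.
Such local extensions are rational maps; here the factorization is global and has no poles.
Our proof uses two known devices.
One is the presentation of a divisor by a general projection, familiar from the work of Lindel, Ojanguren, and Gabber; see~\cite{CTO}.
The other is the $\GG_a$-action on a hypersurface $su=\varphi(t)$, used by Kaliman and Zaidenberg~\cite{KZ} in their study of affine modifications.

The paper is arranged as follows.
In~\S\,\ref{sec_prelim} we recall the results that we use and introduce polynomial points.
In~\S\,\ref{sec_fields} we treat points of spherical varieties over fields.
In~\S\,\ref{sec_family} we construct a family of flexible varieties.
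The main theorem is proved in~\S\,\ref{sec_main} and applied in~\S\,\ref{sec_appl}.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Notation and conventions}

All varieties are irreducible and defined over~$\KK$.
All rings are commutative $\KK$-algebras, and regular rings are Noetherian.
For a variety~$X$ and a ring~$R$, we write $X(R)$ for the set of morphisms $\Spec R \to X$.
If $Y$ is affine and $f \in \KK[Y]$, then $Y_f$ is the principal open subset $\{f \ne 0\}$.

We need the following case of N\'eron--Popescu desingularization.

\begin{theorem}[\cite{Po}] \label{thm_Popescu}
Every regular $\KK$-algebra is a filtered colimit of smooth $\KK$-algebras of finite type.
\end{theorem}

\subsection{Flexible varieties}

For an affine variety~$Y$, let $\SAut(Y)$ be the group of automorphisms generated by all $\GG_a$-actions on~$Y$.

\begin{theorem}[{\cite[Theorem~0.1]{AFKKZ}}] \label{thm_AFKKZ}
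For an affine variety $Y$ of dimension at least~$2$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Y$ is flexible.
\item $\SAut(Y)$ is transitive on the smooth locus of~$Y$.
\item $\SAut(Y)$ is $r$-transitive on the smooth locus of~$Y$ for every~$r$.
\end{enumerate}
\end{theorem}

The next two lemmas are standard.

\begin{lemma} \label{lemma_extension}
Let $Y$ be an affine variety and let $f \in \KK[Y] \setminus \{0\}$.
Every orbit of a $\GG_a$-action on~$Y_f$ is an orbit of a $\GG_a$-action on~$Y$.
\end{lemma}

\begin{proof}
The locally nilpotent derivation $\partial$ of the action annihilates the invertible function~$f$.
For large~$k$, the derivation $f^k\partial$ preserves $\KK[Y]$.
It is locally nilpotent and has the same orbits on~$Y_f$ as~$\partial$.
\end{proof}

Let $\tau = (\tau_1,\ldots,\tau_r)$ be a tuple of variables and put $D_k = \Spec \KK[\tau]/(\tau)^k \subseteq \AA^r$.

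\begin{lemma} \label{lemma_jets}
Let $Z$ be a smooth flexible affine variety and let $W$ be an affine variety.
Every morphism $j \colon W \times D_k \to Z$ extends to $W \times \AA^r$.
\end{lemma}

\begin{proof}
Choose locally nilpotent derivations $\partial_1,\ldots,\partial_m$ that span all tangent spaces of~$Z$, and let $j_0$ be the restriction of~$j$ to~$W$.
The morphism
\[
W \times \AA^m \to W \times Z, \qquad (w,c) \mapsto (w, \exp(c_1\partial_1)\cdots\exp(c_m\partial_m) \cdot j_0(w)),
\]
is smooth along $W \times \{0\}$.
By the infinitesimal lifting property, $j$ is obtained by substituting for~$c$ some functions on $W \times D_k$.
It remains to extend these functions to $W \times \AA^r$.
\end{proof}

\subsection{Polynomial points}

\begin{definition}
A point $x \in X(R)$ is \textit{polynomial} if $x = \rho(a)$ for some morphism $\rho \colon \AA^d \to X$ defined over~$\KK$ and some $a \in R^d$.
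The variety $X$ is \textit{polynomially covered} if all its points over all fields $F \supseteq \KK$ are polynomial.
\end{definition}

Thus, for affine~$X$, a polynomial point is a specialization of a solution of the equations of~$X$ in a polynomial ring over~$\KK$.

Every quasi-projective variety $X$ carries a torsor $\widetilde X \to X$ under a vector bundle such that $\widetilde X$ is affine~\cite[Lemme~1.5]{Jo}.
This will reduce our statements to the affine case.

\begin{lemma} \label{lemma_Jouanolou}
For every ring~$R$, the map $\widetilde X(R) \to X(R)$ is surjective.
A point of $\widetilde X(R)$ is polynomial if and only if its image in $X(R)$ is.
\end{lemma}

\begin{proof}
A torsor under a vector bundle on an affine scheme has a section, which gives the first claim.
It also shows that, for any morphism $\AA^d \to X$, the fiber product $\widetilde X \times_X \AA^d$ is a vector bundle on~$\AA^d$.
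By the Quillen--Suslin theorem it is an affine space, and the second claim follows.
\end{proof}

\section{Points of spherical varieties over fields}
\label{sec_fields}

A spherical variety consists of finitely many $B$-orbits, so each of its $G$-orbits is spherical; see~\cite[\S\,25]{Tim}.

\begin{proposition} \label{prop_covered}
A spherical $G$-variety $X$ whose closed $G$-orbits are complete is polynomially covered.
\end{proposition}

\begin{proof}
A point $x \in X(F)$ over a field factors through a $G$-orbit~$O$.
Let $Y \to \overline O$ be a $G$-equivariant resolution of singularities; it is an isomorphism over~$O$.
Since $\overline O$ contains a complete orbit, so does~$Y$.
The local structure theorem~\cite[Th\'eor\`eme~1.4]{BLV}, applied to this orbit, yields an open subset of~$Y$ of the form $P_u \times S$.
Here $P_u$ is the unipotent radical of a parabolic subgroup, and $S$ is an affine variety on which a Levi subgroup~$L$ acts with a fixed point.
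As $Y$ is smooth and spherical, $S$ is smooth and has an open $L$-orbit.
Hence $S$ is an $L$-module by Luna's slice theorem~\cite{Lu}.

Thus $Y$ has an open subset isomorphic to an affine space.
Its translates by elements of~$G$ cover~$O$, and $x$ factors through one of them.
\end{proof}

\begin{remark} \label{rem_other}
Every variety paved by affine spaces, such as a Schubert variety, is polynomially covered.
So is the closure of a nilpotent orbit in a semisimple Lie algebra, because every nilpotent orbit is open in a vector bundle over a flag variety that maps onto its closure.
\end{remark}

\section{A family of flexible varieties}
\label{sec_family}

Throughout this section, $W$ is a smooth closed subvariety of dimension $n \ge 1$ in an affine space~$A$ of dimension $N = n+c$, and $I \subseteq \KK[A]$ is its ideal.

\subsection{The construction}

Take $g \in \KK[A] \setminus I$ and put $J = I + (g)$.
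The ideal~$J$ defines a Cartier divisor $\Delta \subseteq W$, which may be singular and nonreduced.

\begin{definition} \label{def_admissible}
The function $g$ is \textit{admissible} if at every point $p \in \Delta$ either $d_pg = 0$ or $d_pg$ is nonzero on~$T_pW$, and the second case occurs for at least one~$p$.
\end{definition}

\begin{construction} \label{constr_Z}
Let $g$ be admissible and let $s$ be a variable.
Define the affine variety~$E$ by
\[
\KK[E] = \KK[A][s, J/s] \subseteq \KK[A][s,s^{-1}].
\]
This is the deformation of~$A$ to the normal cone of~$\Delta$.
Put $v = g/s \in \KK[E]$ and $E^\circ = E_s \cup E_v$.
Finally, put
\[
Z = Z(W,g) = \{(e,\alpha,\beta) \in E \times \AA^2 \mid \alpha v + \beta s = 1\}.
\]
\end{construction}

The projection $Z \to E$ has image~$E^\circ$.
Suppose that an affine variety $Y$ maps to~$E^\circ$.
Then $\alpha_0v+\beta_0s = 1$ for some $\alpha_0,\beta_0 \in \KK[Y]$, and the formula $(\alpha,\beta) = (\alpha_0 + \xi s, \beta_0 - \xi v)$, $\xi \in \AA^1$, gives an isomorphism
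\begin{equation} \label{eqn_trivial}
Z \times_E Y \simeq Y \times \AA^1.
\end{equation}
In particular, $Z$ is a locally trivial $\AA^1$-bundle over~$E^\circ$.
So $Z$ is an irreducible affine variety of dimension $N+2$.
Moreover,
\begin{equation} \label{eqn_charts}
Z = Z_s \cup Z_v \quad \text{and} \quad \KK[Z_s] = \KK[A][\alpha,s,s^{-1}].
\end{equation}

Restriction to~$W$ together with the substitution $s \mapsto g$ maps $J/s$ into~$\KK[W]$ and sends $v$ to~$1$.
This defines a morphism $\iota \colon W \to E^\circ$.
Setting $\alpha = 1$ and $\beta = 0$, we lift it to a closed embedding $j \colon W \to Z$.

\subsection{Cylinders through the special fiber}

Let $q \in E^\circ$ be a point with $s(q) = 0$.
Its image $p \in A$ lies in~$\Delta$.
Let $J_p$ be the localization of~$J$ at~$p$ and consider the map
\[
\lambda_q \colon J_p \to \KK, \qquad h \mapsto (h/s)(q).
\]
It satisfies $\lambda_q(ah) = a(p)\lambda_q(h)$ for all $a \in \mathcal O_{A,p}$, and $\lambda_q(g) = v(q) \ne 0$.

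\begin{lemma} \label{lemma_kernel}
The kernel of~$\lambda_q$ contains $c$ elements whose differentials at~$p$ are linearly independent.
If $q = \iota(p)$, one can take local equations of~$W$.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_c$ generate $I$ at~$p$.
The elements
\[
h_i - \frac{\lambda_q(h_i)}{\lambda_q(g)}\,g, \qquad i = 1,\ldots,c,
\]
lie in the kernel.
By admissibility, $d_pg$ is either zero or outside the span of the~$d_ph_i$.
In both cases the differentials of these elements are independent.
If $q = \iota(p)$, then $\lambda_q(h_i) = 0$ for all~$i$.
\end{proof}

The next proposition is the key step.

\begin{proposition} \label{prop_cylinder}
Let $q \in E^\circ$ and $s(q) = 0$.
There is a principal open subset $E_f$ with $q \in E_f \subseteq E^\circ$ and a $\GG_a$-action on~$E_f$ such that $s$ is nonconstant on the orbit of~$q$.
\end{proposition}

\begin{proof}
Take the image $p$ of~$q$ as the origin of~$A$.
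Let $T_1$ be the common kernel of the differentials at~$p$ of the functions given by Lemma~\ref{lemma_kernel}; it has dimension~$n$.

\textit{Step~1: choice of coordinates.}
Let $z = (z_1,\ldots,z_{n-1})$ be general linear forms on~$A$ and put $\Lambda = \{z = 0\}$.
Then $z \colon \Delta \to \AA^{n-1}$ is finite, and $z$ has rank $n-1$ on~$T_1$.
By Bertini's theorem, $\Lambda$ meets $W \setminus \{p\}$ transversally.

Let $p_1 = p, p_2,\ldots,p_r$ be the points of $\Delta \cap \Lambda$.
Put $\lambda_1 = \lambda_q$.
For $i > 1$, put $\lambda_i = \lambda_{\iota(p_i)}$ and $T_i = T_{p_i}W$.
Thus for every~$i$ we have functions $h_{i1},\ldots,h_{ic}$ in the kernel of~$\lambda_i$ whose differentials at~$p_i$ cut out~$T_i$, and $T_i \cap \Lambda$ is a line.
Choose a linear form $t$ that is nonzero on all these lines and takes distinct values at $p_1,\ldots,p_r$.
Complete $z,t$ to a system of linear coordinates $z,t,y_1,\ldots,y_c$ on~$A$.

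\textit{Step~2: generators of~$J$.}
Near~$p_i$, the finite scheme $\Delta \cap \Lambda$ lies on the curve in~$\Lambda$ given by $h_{i1} = \cdots = h_{ic} = 0$.
This curve is smooth at~$p_i$ with local coordinate~$t$.
Since $t$ separates the points~$p_i$, it embeds $\Delta \cap \Lambda$ into~$\AA^1$.
So $\KK[\Delta \cap \Lambda]$ has a basis $1,t,\ldots,t^{e-1}$ with $e \ge 1$.

The scheme $\Delta$ is Cohen--Macaulay of pure dimension $n-1$, hence it is flat over~$\AA^{n-1}$.
By Nakayama's lemma there is $\gamma \in \KK[z]$ with $\gamma(0) \ne 0$ such that $1,t,\ldots,t^{e-1}$ is a basis of $\KK[\Delta]_\gamma$ over $C = \KK[z]_\gamma$.
Consequently,
\begin{equation} \label{eqn_generators}
J_\gamma = (\varphi,\ y_1 - \eta_1,\ \ldots,\ y_c - \eta_c),
\end{equation}
where $\varphi,\eta_1,\ldots,\eta_c \in C[t]$ and $\varphi$ is monic of degree~$e$.

We claim that $\lambda_i(\varphi) \ne 0$ for all~$i$.
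In the local ring at~$p_i$, write
\[
h_{il} = a_l\varphi + \sum_k a_{lk}(y_k - \eta_k), \qquad l = 1,\ldots,c.
\]
Restrict these equalities to the affine subspace through~$p_i$ on which $z$ and~$t$ are constant.
There $\varphi$ vanishes and the functions $y_k - \eta_k$ are coordinates centered at~$p_i$.
The functions $h_{il}$ are local coordinates as well, because the subspace is complementary to~$T_i$.
Hence the matrix $(a_{lk}(p_i))$ is invertible.
If $\lambda_i(\varphi) = 0$, then the equalities $\lambda_i(h_{il}) = 0$ force $\lambda_i$ to vanish on all the generators in~(\ref{eqn_generators}).
This contradicts $\lambda_i(g) \ne 0$ and proves the claim.

Choose polynomials $\theta_k \in \KK[t]$ with $\theta_k(t(p_i)) = \lambda_i(y_k-\eta_k)/\lambda_i(\varphi)$ for all~$i$, and replace $\eta_k$ by $\eta_k + \theta_k\varphi$.
Then (\ref{eqn_generators}) still holds, and
\begin{equation} \label{eqn_normalized}
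\lambda_i(\varphi) \ne 0, \qquad \lambda_i(y_k - \eta_k) = 0 \qquad \text{for all } i,k.
\end{equation}

\textit{Step~3: the cylinder.}
Put $u = \varphi/s$ and $u_k = (y_k - \eta_k)/s$.
By~(\ref{eqn_generators}), the algebra $\KK[E]_\gamma$ is generated over~$C$ by $t,s,u,u_1,\ldots,u_c$.
After inverting~$u$ we have $s = \varphi/u$, so that
\[
\KK[E]_{\gamma}[u^{-1}] = C[u,u^{-1},u_1,\ldots,u_c][t].
\]
The $N+1$ functions $z_1,\ldots,z_{n-1},u,u_1,\ldots,u_c,t$ are algebraically independent since $\dim E = N+1$.
We have thus found a principal open subset of~$E$ of the form $V \times \AA^1$, where $V = \Spec C[u,u^{-1},u_1,\ldots,u_c]$ and $t$ is the coordinate on~$\AA^1$.
By~(\ref{eqn_normalized}), it contains~$q$, and the image $b \in V$ of~$q$ satisfies $z = 0$ and $u_1 = \cdots = u_c = 0$.

It remains to shrink this cylinder into~$E^\circ$.
The set $\{s = v = 0\} \subseteq V \times \AA^1$ is contained in $\{\varphi = 0\}$, which is finite over~$V$.
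So its image $V' \subseteq V$ is closed.
Let $q'$ be a point of $\{b\} \times \AA^1$ with $s(q') = 0$; it lies over some~$p_i$.
The map $h \mapsto (h/s)(q')$ is nonzero on~$\varphi$ and vanishes on all $y_k - \eta_k$.
By (\ref{eqn_generators}) and~(\ref{eqn_normalized}) it is a nonzero multiple of~$\lambda_i$, whence $v(q') \ne 0$.
Therefore $b \notin V'$.

Take $\nu \in \KK[V]$ vanishing on~$V'$ but not at~$b$.
Then $V_\nu \times \AA^1$ is a principal open subset of~$E$ that contains~$q$ and lies in~$E^\circ$.
Let $\GG_a$ act on it by translations of~$t$.
On the orbit of~$q$, the function $s = \varphi/u$ is a polynomial in~$t$ of degree $e \ge 1$.
\end{proof}

\subsection{Flexibility}

\begin{theorem} \label{thm_Z}
The variety $Z = Z(W,g)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{thm_Z_a}
$Z$ is smooth and flexible.
\item \label{thm_Z_b}
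There is a birational morphism $\AA^{N+2} \to Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{thm_Z_a})
By (\ref{eqn_charts}) and Lemma~\ref{lemma_extension}, each fiber of $s \colon Z \to \AA^1$ over a nonzero point lies in one $\SAut(Z)$-orbit.
Now take a point of~$Z$ with $s = 0$; such points exist because $\Delta \ne \varnothing$.
Apply Proposition~\ref{prop_cylinder} to its image in~$E^\circ$.
By~(\ref{eqn_trivial}), the resulting action lifts to $Z_f \simeq E_f \times \AA^1$.
Lemma~\ref{lemma_extension} then shows that our point lies on an orbit of a $\GG_a$-action on~$Z$ along which $s$ is a nonconstant polynomial.
This orbit meets every fiber of~$s$.
It follows that $\SAut(Z)$ is transitive on~$Z$.
Hence $Z$ is smooth, and it is flexible by Theorem~\ref{thm_AFKKZ}.

(\ref{thm_Z_b})
By admissibility, there are a point $p \in \Delta$ and a vector~$y_0$ with $d_pg(y_0) = 1$.
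Consider the morphism
\[
A \times \AA^1 \to A \times \AA^1, \qquad (y,s) \mapsto (p + sy_0 + s^2y,\ s).
\]
It pulls $J$ back into the ideal~$(s)$ and therefore lifts to a morphism $A \times \AA^1 \to E$.
The lift is an isomorphism over~$E_s$.
Its image lies in~$E^\circ$, because the pullback of~$v$ is congruent to~$1$ modulo~$s$.
By~(\ref{eqn_trivial}), the fiber product $Z \times_E (A \times \AA^1)$ is an affine space, and it maps birationally to~$Z$.
\end{proof}

\section{The factorization theorem}
\label{sec_main}

\subsection{Main results}

\begin{theorem} \label{thm_main}
Let $X$ be a quasi-projective variety and let $R$ be a regular domain with field of fractions~$F$.
For a point $x \in X(R)$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{\arabic*}]
\item \label{main_1}
The image of $x$ in $X(F)$ is polynomial.
\item \label{main_2}
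The image of $x$ in $X(R')$ is polynomial for every semilocal $R$-algebra~$R'$.
\item \label{main_3}
The morphism $x \colon \Spec R \to X$ factors through a smooth flexible affine variety~$Z$ of dimension at least~$2$ that admits a birational morphism from an affine space.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{main_1})$\Rightarrow$(\ref{main_3})
By Lemma~\ref{lemma_Jouanolou}, we may assume that $X$ is closed in~$\AA^m$.
Write $x = \rho(a/\delta)$, where $\rho \colon \AA^d \to X$ is a morphism, $a \in R^d$, and $\delta \in R \setminus \{0\}$.
Choose $k \ge 2$ that bounds the degrees of the components of~$\rho$.
Then $P(a,\delta) = \delta^k\rho(a/\delta)$ is a polynomial expression in $a$ and~$\delta$, and
\begin{equation} \label{eqn_relation}
P(a,\delta) = \delta^kx.
\end{equation}

By Theorem~\ref{thm_Popescu}, the elements $x,a,\delta$ come from a smooth algebra of finite type in which (\ref{eqn_relation}) and the equations of~$X$ hold.
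As $R$ is a domain, we may take this algebra to be $\KK[W]$ for a smooth irreducible affine variety~$W$; then $\delta \ne 0$ in~$\KK[W]$.
Replacing $W$ by $W \times \AA^1$, we may assume that $\dim W \ge 1$.
It suffices to factor the morphism $x \colon W \to X$.

Embed $W$ into an affine space~$A$, with ideal~$I$, and extend $x,a,\delta$ to polynomials on~$A$ denoted by the same letters.
Then (\ref{eqn_relation}) becomes
\begin{equation} \label{eqn_relation_A}
P(a,\delta) = \delta^kx + h,
\end{equation}
where all components of~$h$ lie in~$I$.
Take a coordinate that is nonconstant on~$W$ and subtract a general constant from it.
The resulting function~$\ell$ has a zero on $W \setminus \{\delta = 0\}$, and by generic smoothness none of the zeros of $\ell|_W$ is critical.

Put $g = \delta^k\ell$.
At a zero of~$\delta$ we have $dg = 0$ since $k \ge 2$.
At any other zero of~$g$ on~$W$, the form $dg = \delta^kd\ell$ is nonzero on the tangent space of~$W$.
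So $g$ is admissible.
By Theorem~\ref{thm_Z}, the variety $Z = Z(W,g)$ has the properties listed in~(\ref{main_3}).
We shall construct a morphism $\Phi \colon Z \to X$ with $\Phi \circ j = x|_W$.

On~$Z$ we have $sv = \delta^k\ell$ and $\alpha v = 1 - \beta s$.
Consider the tuple of rational functions
\begin{equation} \label{eqn_U}
U = \frac{\alpha\,\delta^{k-1}\ell}{s}\, a = (1-\beta s)\,\frac{a}{\delta},
\end{equation}
and put $\Phi = \rho(U)$.
The first expression for~$U$ shows that $\Phi$ is a morphism from~$Z_s$ to~$X$.
Next, $P((1-\beta s)a,\delta) = P(a,\delta) + sQ$ for some $Q \in \KK[Z]^m$.
So the second expression for~$U$ and~(\ref{eqn_relation_A}) yield
\[
\Phi = x + \frac{h + sQ}{\delta^k} = x + \frac{\ell}{v}\Bigl(\frac hs + Q\Bigr).
\]
The components of $h/s$ are regular on~$Z$, hence $\Phi$ is regular on~$Z_v$.
By~(\ref{eqn_charts}), it is regular on all of~$Z$.
It takes values in~$X$ because $Z_s$ is dense.
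Finally, $\beta = 0$ on~$j(W)$, so $\Phi \circ j = \rho(a/\delta) = x$ on $W \setminus \{g = 0\}$, and hence on all of~$W$.

(\ref{main_3})$\Rightarrow$(\ref{main_2})
It suffices to show that every morphism $\Spec R' \to Z$ is a polynomial point of~$Z$.
A birational morphism $\omega \colon \AA^d \to Z$ is an isomorphism over a nonempty open subset $Z_0 \subseteq Z$.
For each of the finitely many closed points of $\Spec R'$, choose a closed point of~$Z$ in the closure of its image.
By Theorem~\ref{thm_AFKKZ}, all the chosen points lie in $\sigma(Z_0)$ for some $\sigma \in \SAut(Z)$.
Then $\Spec R'$ maps into $\sigma(Z_0)$ and so lifts along $\sigma \circ \omega$.

(\ref{main_2})$\Rightarrow$(\ref{main_1})
Take $R' = F$.
\end{proof}

Together with Proposition~\ref{prop_covered}, this gives

\begin{theorem} \label{thm_spherical}
Let $X$ be a quasi-projective spherical $G$-variety whose closed $G$-orbits are complete.
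\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{sph_a}
Every morphism to~$X$ from a smooth affine variety, or from the spectrum of a regular domain, factors through a smooth flexible affine variety.
\item \label{sph_b}
Every point of~$X$ over a regular semilocal domain is polynomial.
\end{enumerate}
The same holds for every polynomially covered quasi-projective variety.
\end{theorem}

\begin{remark}
Suppose that $X$ is affine and $\rho$ is birational.
In the proof of Theorem~\ref{thm_main}, one can embed~$W$ so that $a_1,\ldots,a_d,\delta,\ell$ are independent coordinates on~$A$.
Then (\ref{eqn_charts}) and~(\ref{eqn_U}) show that $\KK(Z)$ is purely transcendental over~$\KK(X)$.
So a morphism that may lift to no resolution of~$X$ still lifts to a smooth flexible birational model of the product of~$X$ with an affine space.
\end{remark}

\subsection{Examples}

\begin{example}[Complexes]
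Over a field, elementary transformations bring the matrices of a complex of finite-dimensional vector spaces to a monomial normal form, whose nonzero entries are arbitrary.
Hence varieties of complexes are polynomially covered.
By Theorem~\ref{thm_spherical}(\ref{sph_b}), every bounded complex of free modules of finite rank over a regular semilocal domain is obtained by base change from such a complex over a polynomial ring over~$\KK$.
\end{example}

\begin{example}[Torsors]
Let $X = \SL_n/H$ for a closed subgroup~$H$.
A point $x \in X(R)$ determines an $H$-torsor over~$R$.
If the torsor is trivial over~$F$, then condition~(\ref{main_1}) of Theorem~\ref{thm_main} holds, because $\SL_n(F)$ is generated by elementary matrices.
So the torsor is locally induced from an affine space.
In this sense Theorem~\ref{thm_main} is an analogue, for arbitrary varieties, of the Grothendieck--Serre principle proved for constant groups in~\cite{CTO}.
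\end{example}

\begin{example}[Affine spaces do not suffice globally]
Let $X$ be the variety of $2 \times 2$ matrices of rank at most~$1$, and let $W \subseteq X$ consist of the matrices of trace~$1$.
By unique factorization, every morphism $\AA^d \to X$ is the product of a column and a row.
The inclusion $W \to X$ is not such a product, since the images of the matrices in~$W$ form a nontrivial line bundle.
So it does not factor through an affine space.
\end{example}

\begin{example}[Regularity is necessary]
Let $R$ be the local ring of~$X$ at a singular point.
If the natural morphism $\Spec R \to X$ factored through a smooth variety, then $R$ would be a retract of a formally smooth $\KK$-algebra, and hence regular.
\end{example}

\section{Applications}
\label{sec_appl}

\subsection{Deformations of morphisms}

The next result extends Lemma~\ref{lemma_jets} to singular targets.
There an infinitesimal deformation may be obstructed, and the theorem says that the formal obstructions are the only ones.

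\begin{theorem} \label{thm_deformations}
Let $X$ be as in Theorem~\textup{\ref{thm_spherical}} and let $W$ be a smooth affine variety.
A morphism $W \times D_k \to X$ extends to $W \times \AA^r$ if and only if it extends to $\Spec \KK[W][[\tau]]$.
\end{theorem}

\begin{proof}
Only the `if' part needs a proof.
The ring $\KK[W][[\tau]]$ is a regular domain.
By Theorem~\ref{thm_spherical}(\ref{sph_a}), an extension to its spectrum factors through a morphism $\Phi \colon Z \to X$ with $Z$ smooth, affine, and flexible.
Lemma~\ref{lemma_jets} extends the induced morphism $W \times D_k \to Z$ to $W \times \AA^r$, and it remains to compose with~$\Phi$.
\end{proof}

\subsection{Artin approximation by polynomials}

When $W$ is a point, the hypothesis on closed orbits can be dropped for affine~$X$.

\begin{theorem} \label{thm_Artin}
For an affine spherical $G$-variety~$X$, the following conditions are equivalent.
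\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{\arabic*}]
\item \label{Artin_1}
All invertible regular functions on~$X$ are constant.
\item \label{Artin_2}
For all $r$ and~$k$, every point of $X(\KK[[\tau_1,\ldots,\tau_r]])$ is congruent modulo~$(\tau)^k$ to a point of $X(\KK[\tau_1,\ldots,\tau_r])$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{Artin_1})$\Rightarrow$(\ref{Artin_2})
By Luna's slice theorem~\cite{Lu}, we have $X \simeq G \times_H Y$, where $H \subseteq G$ is reductive and $Y$ is an affine $H$-variety whose only closed orbit is a fixed point.
The variety~$Y$ is normal and connected, hence irreducible.
Choose~$B$ so that $BH$ is open in~$G$.
Then the solvable group $B \cap H$ has an open orbit in~$Y$.
So $Y$ is spherical for the identity component of~$H$, and Theorem~\ref{thm_deformations} applies to it.

Let $G'$ be the derived subgroup of~$G$.
Characters of the torus $G/G'H$ give invertible functions on~$X$, hence this torus is trivial.
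Therefore the morphism $G' \times Y \to X$, $(g,y) \mapsto gy$, is smooth and surjective, and every point of $X(\KK[[\tau]])$ lifts to $G' \times Y$.
We approximate the second component of the lift by Theorem~\ref{thm_deformations}.
The first component is approximated by Lemma~\ref{lemma_jets}: the group~$G'$ is flexible, since its Lie algebra is spanned by nilpotent elements.

(\ref{Artin_2})$\Rightarrow$(\ref{Artin_1})
Every tangent vector at a smooth point of~$X$ extends to a formal arc, and hence to a morphism $\AA^1 \to X$.
An invertible function is constant along such a morphism, so its differential vanishes.
\end{proof}

\subsection{Holomorphic maps}

In this subsection $\KK = \CC$.
A smooth flexible affine variety~$Z$ has a dominating spray, given by the flows used in Lemma~\ref{lemma_jets}.
Gromov's theorem (see~\cite{Gr} or~\cite[Chapter~5]{Fo}) therefore gives the following.
If $S$ is a Stein manifold and $K \subseteq S$ is a holomorphically convex compact set, then every continuous map $S \to Z$ that is holomorphic near~$K$ is a uniform limit on~$K$ of holomorphic maps $S \to Z$.

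\begin{theorem} \label{thm_Oka}
Let $X$ be as in Theorem~\textup{\ref{thm_spherical}}.
Let $\Omega$ be a connected Stein manifold, $K \subseteq \Omega$ a compact set, and $f \colon \Omega \to X$ a holomorphic map.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{Oka_a}
Near $K$ one has $f = \Phi \circ \psi$, where $\psi$ is a holomorphic map to a smooth flexible affine variety~$Z$ and $\Phi \colon Z \to X$ is a morphism.
\item \label{Oka_b}
Suppose that $\Omega$ is open in a Stein manifold~$S$ and $K$ is holomorphically convex in~$S$.
Suppose also that some continuous map $\pi$ from~$S$ to a compact subset of~$\Omega$ is the identity near~$K$.
Then $f$ is a uniform limit on~$K$ of holomorphic maps $S \to X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{Oka_a})
By Cartan's Theorem~B, the map~$f$ lifts to the torsor~$\widetilde X$ of Lemma~\ref{lemma_Jouanolou}, which is again polynomially covered.
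So we may assume that $X$ is affine.
Embed $\Omega$ properly into some~$\CC^m$.
The intersection of~$\Omega$ with a large closed ball has a connected component $K'$ containing~$K$, and $K'$ is a semianalytic Stein compact set.

Following Lempert~\cite{Le}, consider the ring~$R$ of germs of holomorphic functions along~$K'$.
It is a domain, and it is Noetherian by Frisch's theorem~\cite{Fr}.
Its maximal ideals correspond to the points of~$K'$ and its completions at them are power series rings, so $R$ is regular.
Now apply Theorem~\ref{thm_spherical}(\ref{sph_a}) to $f \in X(R)$.

(\ref{Oka_b})
Apply part~(\ref{Oka_a}) to a compact subset of~$\Omega$ containing~$\pi(S)$.
The continuous map $\psi \circ \pi \colon S \to Z$ coincides with~$\psi$ near~$K$.
Approximate it on~$K$ by holomorphic maps $S \to Z$ and compose them with~$\Phi$.
\end{proof}

\subsection{An open problem}

An affine spherical variety without a fixed point need not be polynomially covered.
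For example, let $T \subseteq \SL_2$ be a maximal torus with normalizer~$N(T)$.
The double cover $\SL_2/T \to \SL_2/N(T)$ splits over every polynomial point but not over the generic point.
Thus Theorem~\ref{thm_main} does not answer the following question, which we leave open.

\begin{problem} \label{prob_open}
Let $X$ be an affine spherical variety with only constant invertible functions.
Does every morphism from a smooth affine variety to~$X$ factor through a smooth flexible affine variety?
\end{problem}

\end{document}
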